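\documentclass{amsart}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\paren}[1]{\left(#1\right)}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[An elementary proof of the Choi-Lee theorem]
{An elementary proof of the Choi-Lee theorem on complete holomorphic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Choi and Lee which
produces a complete holomorphic vector field from a K\"ahler-Einstein potential
and a divergent sequence of automorphisms. We will show that the conjugate of the
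vector field annihilates both its components and its coordinate divergence.
Holomorphicity then follows from the product rule, with no use of covariant
derivatives, the curvature tensor or the Bochner formula.
\end{abstract}

\maketitle

\section{Introduction}

A noncompact automorphism group imposes strong restrictions on a bounded domain
in $\CC^n$. By B.~Wong~\cite{Wong} and J.P.~Rosay~\cite{Rosay}, \textit{only the
ball, up to biholomorphism, has an orbit that accumulates at a strongly
pseudoconvex boundary point}. By S.~Frankel~\cite{Frankel}, \textit{convexity and
a compact quotient force the domain to be symmetric}; his proof passes from a
discrete group of automorphisms to a continuous one. K.-H.~Lee~\cite{Lee}
proposed to make this passage by rescaling a potential of the K\"ahler-Einstein
metric, and Y.-J.~Choi and Lee~\cite{CL} carried the method over to manifolds.
Our purpose is to simplify the proof of their theorem.

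\medskip

Let $X^n$ be a connected complex manifold of dimension $n$. A $(1,0)$-vector
field $W$ is called \emph{complete} if the flow of $\RE W=W+\overline W$ exists
for all time. We write $p_j\to\infty$ if the sequence $\{p_j\}$ eventually stays
outside each compact subset of $X$. By the Schwarz lemma for volume forms
(\cite{Yau,Cheng-Yau,Mok-Yau}), \textit{$X$ carries at most one complete K\"ahler
metric $\omega$ with $\Ric_\omega=-(n+1)\omega$}. Hence the group $\Aut(X)$ of
biholomorphisms of $X$ acts by isometries of such a metric. As in \cite{CL}, we
take this classical fact for granted.

\begin{theorem}[Choi-Lee~\cite{CL}]\label{thm:main}
Let $\omega$ be a complete K\"ahler metric with $\Ric_\omega=-(n+1)\omega$ on a
noncompact complex manifold $X^n$, and let $\varphi:X\to\RR$ satisfy
$i\partial\bar\partial\varphi=(n+1)\omega$. Assume that
\begin{enumerate}
\item $\norm{\partial\varphi}_\omega(p_j)\to n+1$ whenever $p_j\to\infty$;
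\item $f_j(p_0)\to\infty$ for some point $p_0\in X$ and some sequence $\{f_j\}$
in $\Aut(X)$.
\end{enumerate}
Then there is a complete holomorphic vector field on $X$ without zeros.
\end{theorem}

Condition (1) holds for the canonical potential of a smoothly bounded strongly
pseudoconvex domain (\cite[Proposition~4.3]{CL}).

From \cite{Lee,CL} we keep the idea of rescaling to a potential $\rho$ of
$\omega$ with $\norm{\partial\rho}_\omega\equiv1$, the choice of the vector field
$iV$ where $V=\mathrm{grad}(e^\rho)$, and the reason for its completeness. The
main difficulty is to see that $V$ is holomorphic. The proof in \cite{CL}, and
its later version in Choi-Lee-Seo~\cite[Section~2]{CLS}, commute covariant
derivatives to get a Bochner formula for
$\Delta_\omega\norm{\partial\rho}_\omega^2$, find the norm of the $(2,0)$-Hessian
of $\rho$ and its contraction with the gradient, and then check that the four
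terms in the expansion of $\norm{\bar\partial V}_\omega^2$ cancel. We replace
this by the observation that, in any holomorphic coordinates,
\begin{equation*}
\overline V(V^\alpha)=0
\quad\text{and}\quad
\overline V(\partial_\alpha V^\alpha)=0\;.
\end{equation*}
Applying $\partial_\alpha$ to the first equation and subtracting the second
leaves $\norm{\bar\partial V}_\omega^2=0$. Only ordinary partial derivatives
occur, and the Einstein condition enters only through the pluriharmonicity of
$(n+1)\rho-\log\det(g_{\alpha\bar\beta})$. The rescaling step also becomes
shorter. We do not exponentiate the potentials, so the Gronwall estimate, the
local holomorphic factorization and Hurwitz's theorem in \cite[Section~2]{CL}
are not needed. Related ideas in earlier work are described in
Remark~\ref{rmk:credit}.

\medskip

We construct $\rho$ in Section~\ref{sec:limit} (Theorem~\ref{thm:limit}) and
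treat the vector field in Section~\ref{sec:field} (Theorem~\ref{thm:field}).


\section{Limits of rescaled potentials}\label{sec:limit}

In this section, we will use the automorphisms $f_j$ to turn the asymptotic
condition (1) into an identity on all of $X$.

\begin{theorem}\label{thm:limit}
Under the hypotheses of Theorem~\ref{thm:main}, there is a smooth function
$\rho:X\to\RR$ such that
\begin{equation}\label{eqn:rho}
i\partial\bar\partial\rho=\omega
\quad\text{and}\quad
\norm{\partial\rho}_\omega\equiv1\;.
\end{equation}
\end{theorem}

\begin{proof}
Put $\rho_0=\varphi/(n+1)$. The continuous function
$\norm{\partial\rho_0}_\omega$ tends to $1$ at infinity, so it is bounded by a
constant $C$. Since $f_j$ is a holomorphic isometry, the function
\begin{equation*}
u_j=\rho_0\circ f_j-\rho_0-c_j\;,
\end{equation*}
with the constant $c_j$ chosen so that $u_j(p_0)=0$, is pluriharmonic and
satisfies $\norm{\partial u_j}_\omega\leq2C$. By the Arzel\`a-Ascoli theorem, we
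may assume that $u_j$ converges locally uniformly to a function $u$. Each $u_j$
is harmonic in every holomorphic chart, so all derivatives converge as well and
$u$ is pluriharmonic. Thus $\rho=\rho_0+u$ satisfies
$i\partial\bar\partial\rho=\omega$.

For $p\in X$, the distance from $f_j(p)$ to $f_j(p_0)$ does not depend on $j$.
Closed balls are compact by the Hopf-Rinow theorem, so $f_j(p)\to\infty$ and
\begin{equation*}
\norm{\partial\rho}_\omega(p)
=\lim_{j\to\infty}\norm{\partial(\rho_0\circ f_j)}_\omega(p)
=\lim_{j\to\infty}\norm{\partial\rho_0}_\omega(f_j(p))=1\;.\qedhere
\end{equation*}
\end{proof}


\section{Construction of the holomorphic vector field}\label{sec:field}

In this section, we will obtain the vector field from a function $\rho$
satisfying \eqref{eqn:rho}, where $\omega$ is a K\"ahler metric with
$\Ric_\omega=-(n+1)\omega$.

\medskip

In holomorphic coordinates, put $\partial_\alpha=\partial/\partial z^\alpha$ and
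$\partial_{\bar\beta}=\partial/\partial\bar z^\beta$. Subscripts on functions are
ordinary partial derivatives, and repeated indices are summed. The metric tensor
is $g_{\alpha\bar\beta}=\rho_{\alpha\bar\beta}$, with inverse
$g^{\bar\beta\alpha}$. Let $h=e^\rho$ and let $V=V^\alpha\partial_\alpha$,
$V^\alpha=g^{\bar\beta\alpha}h_{\bar\beta}$, be its $(1,0)$-gradient, a globally
defined vector field. Its conjugate is
$\overline V=V^{\bar\beta}\partial_{\bar\beta}$ where
$V^{\bar\beta}=\overline{V^\beta}$. By definition and by \eqref{eqn:rho},
\begin{align}
g_{\alpha\bar\beta}V^\alpha&=h_{\bar\beta}=h\rho_{\bar\beta}\;,\label{eqn:def}\\
V\rho&=h\norm{\partial\rho}_\omega^2=h\;.\label{eqn:unit}
\end{align}

\begin{proposition}\label{prop:identities}
In any holomorphic coordinates, we have
\begin{equation*}
\mathrm{(a)}\ \ g_{\alpha\bar\beta}\,\partial_{\bar\gamma}V^\alpha
=g_{\alpha\bar\gamma}\,\partial_{\bar\beta}V^\alpha\;,
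\qquad
\mathrm{(b)}\ \ \overline V(V^\alpha)=0\;,
\qquad
\mathrm{(c)}\ \ \overline V(\partial_\alpha V^\alpha)=0\;.
\end{equation*}
\end{proposition}

\begin{proof}
(a) Applying $\partial_{\bar\gamma}$ to \eqref{eqn:def} gives
$g_{\alpha\bar\beta}\,\partial_{\bar\gamma}V^\alpha
=h_{\bar\beta\bar\gamma}-\rho_{\alpha\bar\beta\bar\gamma}V^\alpha$,
which is symmetric in $\beta$ and $\gamma$.

\smallskip

(b) Contract (a) with $V^{\bar\gamma}$. The conjugate of \eqref{eqn:def} is
$g_{\alpha\bar\gamma}V^{\bar\gamma}=h\rho_\alpha$, so
\begin{equation*}
g_{\alpha\bar\beta}\,\overline V(V^\alpha)
=h\rho_\alpha\,\partial_{\bar\beta}V^\alpha
=h\paren{\partial_{\bar\beta}(V\rho)-g_{\alpha\bar\beta}V^\alpha}=0
\end{equation*}
by \eqref{eqn:unit} and \eqref{eqn:def}.

\smallskip

(c) Applying $\partial_\gamma$ to \eqref{eqn:def} and using
$\partial_\gamma g_{\alpha\bar\beta}=\partial_\alpha g_{\gamma\bar\beta}$, we get
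\begin{equation*}
g_{\alpha\bar\beta}\,\partial_\gamma V^\alpha+V(g_{\gamma\bar\beta})
=h\paren{g_{\gamma\bar\beta}+\rho_\gamma\rho_{\bar\beta}}\;.
\end{equation*}
Contraction with $g^{\bar\beta\gamma}$ gives
\begin{equation}\label{eqn:div}
\partial_\alpha V^\alpha+V(\log\det g)=(n+1)h=(n+1)V\rho\;.
\end{equation}
In other words, $\partial_\alpha V^\alpha=V^\alpha P_\alpha$ for
$P=(n+1)\rho-\log\det g$. Since
$i\partial\bar\partial P=(n+1)\omega+\Ric_\omega=0$, each $P_\alpha$ is
holomorphic. Thus $\overline V$ annihilates $P_\alpha$, and it annihilates
$V^\alpha$ by (b).
\end{proof}

\begin{theorem}\label{thm:field}
The vector field $iV$ is holomorphic and has no zeros. If $\omega$ is complete,
then $iV$ is complete.
\end{theorem}

\begin{proof}
By (b), (c) and the product rule,
\begin{equation}\label{eqn:product}
0=\partial_\alpha\paren{V^{\bar\beta}\partial_{\bar\beta}V^\alpha}
-V^{\bar\beta}\partial_{\bar\beta}\paren{\partial_\alpha V^\alpha}
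=\sum_{\alpha,\beta}\overline{\partial_{\bar\alpha}V^\beta}\;
\partial_{\bar\beta}V^\alpha\;.
\end{equation}
Given $p\in X$, make a linear change of coordinates so that
$(g_{\alpha\bar\beta}(p))$ is the identity matrix. At $p$, (a) says that
$\partial_{\bar\alpha}V^\beta=\partial_{\bar\beta}V^\alpha$, so
\eqref{eqn:product} reads
$\sum_{\alpha,\beta}\abs{\partial_{\bar\beta}V^\alpha}^2=0$. Hence $V$ is
holomorphic. It has no zeros because $\norm{V}_\omega=e^\rho$.

Since $V\rho=h$ is real, $(iV-i\overline V)\rho=0$. Therefore $\rho$ is constant
along each integral curve of $\RE(iV)$, and so is $\norm{V}_\omega=e^\rho$. The
curve thus has constant speed. If $\omega$ is complete, it stays in a compact set
on every bounded time interval, so it extends to all of $\RR$.
\end{proof}

Theorem~\ref{thm:main} follows by applying Theorem~\ref{thm:field} to the
potential given by Theorem~\ref{thm:limit}.

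\begin{remark}
Without the Einstein condition, (a), (b) and \eqref{eqn:div} remain valid, while
(c) becomes
$\overline V(\partial_\alpha V^\alpha)=P_{\alpha\bar\beta}V^\alpha V^{\bar\beta}$.
The product rule then gives
\begin{equation*}
\norm{\bar\partial V}_\omega^2+P_{\alpha\bar\beta}V^\alpha V^{\bar\beta}=0\;,
\qquad
i\partial\bar\partial P=\Ric_\omega+(n+1)\omega\;.
\end{equation*}
Consequently Theorem~\ref{thm:field} needs only $\Ric_\omega\geq-(n+1)\omega$.
The same is true of Theorem~\ref{thm:main} if the automorphisms $f_j$ are assumed
to be isometries.
\end{remark}

\begin{remark}\label{rmk:credit}
None of the following results is used above, but the argument is related to each
of them. Identity (b) is a form, for the rescaled gradient $V$, of the identity
$\varphi_{\alpha;\gamma}\varphi^\alpha=-(n+1)\varphi_\gamma$ in \cite{CL}; see
also \cite[Section~3.2]{LS}. Equation~\eqref{eqn:div} says that
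$\Delta_\omega h=(n+1)h$. This is the counterpart in negative curvature of the
eigenvalue equation in the theorem of Y.~Matsushima~\cite{Matsushima} on compact
K\"ahler-Einstein manifolds, and \eqref{eqn:product} is a pointwise substitute
for the Bochner-type integration by parts in that theorem. Passing from
holomorphicity along leaves, as in (b), to holomorphicity in all directions by
means of a Ricci form is an idea from the theory of Monge-Amp\`ere foliations
(\cite{BB,Burns}). Finally, under the Ricci lower bound, a Hessian identity
amounting to $\bar\partial V=0$ appears in the equality case of O.~Munteanu's
estimate for the bottom of the spectrum (\cite{Munteanu}), which builds on work
of P.~Li and J.~Wang.
\end{remark}


\end{document}
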